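\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathcal H^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\ds}{\,d\mathcal H^{n-1}}

\title[An elementary proof of the Weinstock inequality]{An elementary proof of the Weinstock inequality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp inequality of Bucur, Ferone, Nitsch and Trombetti between the boundary momentum, the perimeter and the volume of a convex set in $\R^n$, together with its equality case. We intersect the set with concentric balls, use the monotonicity of the perimeter, and integrate in the radius. No curvature flow and no approximation are needed. The Weinstock inequality for convex sets and the corresponding bound for the first Wentzell eigenvalue follow.
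\end{abstract}

\maketitle

\section{Introduction}

For a bounded Lipschitz domain $\Om\subset\R^n$, $n\ge2$, write $V(\Om)$ for the volume, $P(\Om)=\h(\partial\Om)$ for the perimeter, and
\begin{equation}\label{steklov}
\sigma(\Om)=\min\left\{\frac{\int_\Om|\nabla v|^2\,dx}{\int_{\partial\Om}v^2\ds}\ :\ v\in H^1(\Om),\ v|_{\partial\Om}\ne0,\ \int_{\partial\Om}v\ds=0\right\}
\end{equation}
for the first nonzero Steklov eigenvalue. By a theorem of Weinstock \cite{We}, the disc has the largest $\sigma$ among simply connected plane domains of given perimeter. For $n\ge3$ the analogous statement is false even for contractible domains, as Fraser and Schoen showed in \cite{FS}. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} proved that it is true for convex ones: if $\Om$ is convex and $B$ is a ball, then
$$\sigma(\Om)P(\Om)^{\frac1{n-1}}\le\sigma(B)P(B)^{\frac1{n-1}}.$$
They deduced this from their main theorem, which states that convex sets satisfy
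\begin{equation}\label{momentum}
\int_{\partial\Om}|x|^2\ds\ \ge\ P(\Om)\left(\frac{V(\Om)}{\omega_n}\right)^{2/n},
\end{equation}
with equality only for balls centered at the origin. Here $\omega_n=V(B_1)$, and $B_r$ is the open ball of radius $r$ centered at the origin.

The purpose of this note is to prove \eqref{momentum} directly. For convex $\Om$, the set $\Om\cap B_r$ is convex and lies in both $\Om$ and $B_r$, so
\begin{equation}\label{idea}
P(\Om\cap B_r)\le\min\{P(\Om),P(B_r)\}.
\end{equation}
Integrating in $r$, we shall find that the mean of $|x|$ over $\partial\Om$ is at least $(V(\Om)/\omega_n)^{1/n}$. This is stronger than \eqref{momentum}.

To our knowledge, all earlier proofs in dimension $n\ge3$ use the inverse mean curvature flow. The one in \cite{BFNT} obtains an optimal set by compactness and then excludes every set other than the ball, by the flow or by cutting off a cap. Kwong and Wei \cite{KW} found a shorter route. They observed that \eqref{momentum} follows, by the H\"older and Young inequalities, from the estimate
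\begin{equation}\label{GR}
\int_{\partial\Om}|x|\ds\ \ge\ \frac{n-1}{n}\,P(\Om)\left(\frac{P(\Om)}{n\omega_n}\right)^{\frac1{n-1}}+V(\Om)
\end{equation}
of Gir\~ao and Rodrigues \cite{GR} for smooth, star-shaped, strictly mean convex domains. That estimate rests on a monotonicity formula along the flow and on the existence and convergence theorem of Gerhardt \cite{Ge} and Urbas \cite{Ur}. Gao, Wei and Zhou \cite{GWZ} recently extended it to smooth outward-minimizing domains, using the weak flow of Huisken and Ilmanen \cite{HI}. In the plane there is also a proof of \eqref{momentum} by support functions, due to Weinstock and reproduced in the appendix of \cite{BFNT}.

The idea of passing through the integral of $|x|$ is taken from \cite{KW}, and our intermediate inequality \eqref{first} is an equivalent form of \eqref{GR}. What we add is its derivation from \eqref{idea}, which replaces the flow by Fubini's theorem and requires no smoothness. None of the results just described is used in the proof.

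Section \ref{sec:main} contains the proof of \eqref{momentum}. In Section \ref{sec:eig} we recall how it gives the bounds of \cite{BFNT} for $\sigma(\Om)$ and for the first nonzero Wentzell eigenvalue
\begin{equation}\label{wentzell}
\mu(\Om,\beta)=\inf_v\frac{\int_\Om|\nabla v|^2\,dx+\beta\int_{\partial\Om}|\nabla_\tau v|^2\ds}{\int_{\partial\Om}v^2\ds},\qquad\beta\ge0.
\end{equation}
Here $\nabla_\tau$ is the tangential gradient, and $v$ ranges over the functions admitted in \eqref{steklov} whose trace is in $H^1(\partial\Om)$. The Appendix shows that the same argument covers outward-minimizing domains.

\section{Main result}\label{sec:main}

We put $P(A)=\h(\partial A)$ for every bounded open set $A\subset\R^n$, and denote the boundary momentum of $\Om$ by
$$W(\Om)=\int_{\partial\Om}|x|^2\ds.$$
The origin need not belong to $\Om$.

\begin{theorem}[Bucur, Ferone, Nitsch, Trombetti]\label{main}
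Let $\Om\subset\R^n$, $n\ge2$, be nonempty, bounded, open and convex. Then
\begin{equation}\label{mainineq}
\frac{W(\Om)}{P(\Om)V(\Om)^{2/n}}\ge\omega_n^{-2/n},
\end{equation}
with equality if and only if $\Om$ is a ball centered at the origin.
\end{theorem}

We need the classical monotonicity of the perimeter, whose usual proof we recall.

\begin{lemma}\label{mono}
If $K\subseteq L$ are bounded open sets and $K$ is convex, then $P(K)\le P(L)$.
\end{lemma}

\begin{proof}
We may assume $K\neq\emptyset$. The nearest point projection $\pi$ onto $\overline K$ is $1$-Lipschitz \cite[Section 1.2]{Sc}. Given $x\in\partial K$, take a supporting hyperplane at $x$. The outer normal ray from $x$ meets $\partial L$, and $\pi$ maps the whole ray to $x$. Thus $\partial K\subseteq\pi(\partial L)$, and a $1$-Lipschitz map does not increase $\h$.
\end{proof}

We now prove Theorem \ref{main} in three steps.

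\subsection*{Step 1. Intersection with a ball}
Let $r>0$. Since $\Om$ and $B_r$ are open, the sets $\partial\Om\cap B_r$ and $\Om\cap\partial B_r$ are disjoint subsets of $\partial(\Om\cap B_r)$. We apply Lemma \ref{mono} to $K=\Om\cap B_r$, once with $L=\Om$ and once with $L=B_r$, and obtain
\begin{equation}\label{slice}
\h(\partial\Om\cap B_r)+\h(\Om\cap\partial B_r)\le\min\{P(\Om),P(B_r)\}.
\end{equation}

\subsection*{Step 2. Integration in the radius}
Let $R>0$, and take $T>R$ with $\overline\Om\subset B_T$. By Fubini's theorem and polar coordinates,
$$\int_0^T\h(\partial\Om\cap B_r)\,dr=\int_{\partial\Om}(T-|x|)\ds,\qquad
\int_0^T\h(\Om\cap\partial B_r)\,dr=V(\Om).$$
We integrate \eqref{slice} over $(0,T)$, bounding the minimum by $P(B_r)$ for $r<R$ and by $P(\Om)$ for $r\ge R$. This gives
$$TP(\Om)-\int_{\partial\Om}|x|\ds+V(\Om)\le V(B_R)+(T-R)P(\Om),$$
that is,
\begin{equation}\label{first}
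\int_{\partial\Om}(|x|-R)\ds\ge V(\Om)-V(B_R).
\end{equation}

\subsection*{Step 3. The inequality and its equality case}
Choose $R=(V(\Om)/\omega_n)^{1/n}$, so that the right-hand side of \eqref{first} vanishes. Since $|x|^2-R^2=(|x|-R)^2+2R(|x|-R)$, we get
\begin{equation}\label{remainder}
W(\Om)-R^2P(\Om)\ge\int_{\partial\Om}(|x|-R)^2\ds\ge0.
\end{equation}
This proves \eqref{mainineq}.

Balls centered at the origin clearly give equality. Conversely, if equality holds, then $|x|=R$ almost everywhere on $\partial\Om$ by \eqref{remainder}. As $\partial\Om$ is locally a Lipschitz graph, its nonempty relatively open subsets have positive measure, so $\partial\Om\subseteq\partial B_R$. The maximum of $|x|$ on $\overline\Om$ is attained only on $\partial\Om$, hence $\Om\subseteq B_R$. Finally, $B_R$ is connected and contains no point of $\partial\Om$, so $\Om=B_R$. Theorem \ref{main} is proved. \qed

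\begin{remark}\label{weights}
Define $\rho$ by $P(B_\rho)=P(\Om)$. The best choice in \eqref{first} is $R=\rho$, and it gives exactly \eqref{GR}. More generally, let $k>0$ and multiply \eqref{slice} by $kr^{k-1}$ before integrating. Step 2 with $R=\rho$ then yields
$$\int_{\partial\Om}|x|^k\ds\ge\frac{n-1}{n-1+k}\,\rho^kP(\Om)+k\int_\Om|x|^{k-1}\,dx.$$
This is the family of Euclidean inequalities obtained by the flow in \cite{KW} and \cite{GWZ}.
\end{remark}

\section{Upper bounds for Steklov and Wentzell eigenvalues}\label{sec:eig}

The deductions in this section are those of \cite{BFNT}, with the coordinates as test functions as in Brock \cite{Br}. We include them for completeness.

Define $R$ and $\rho$ by $V(B_R)=V(\Om)$ and $P(B_\rho)=P(\Om)$. The classical isoperimetric inequality says that $R\le\rho$. On a ball, the eigenfunctions of both problems are the homogeneous harmonic polynomials, and those of degree one give
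$$\sigma(B_r)=\frac1r,\qquad\mu(B_r,\beta)=\frac1r+\frac{(n-1)\beta}{r^2}.$$

\begin{theorem}[Weinstock inequality for convex sets]\label{thm:stek}
Let $\Om$ be as in Theorem \ref{main}. Then
\begin{equation}\label{weinstock}
\sigma(\Om)\frac{P(\Om)}{V(\Om)^{\frac{n-2}{n}}}\le n\omega_n^{2/n}
\qquad\text{and}\qquad
\sigma(\Om)\le\sigma(B_\rho).
\end{equation}
Each of these is an equality if and only if $\Om$ is a ball.
\end{theorem}

\begin{proof}
Translate $\Om$ so that $\int_{\partial\Om}x\ds=0$. Each coordinate $x_i$ is then admissible in \eqref{steklov}, so $\sigma(\Om)\int_{\partial\Om}x_i^2\ds\le V(\Om)$. Adding these inequalities and using Theorem \ref{main} in the form $W(\Om)\ge R^2P(\Om)$, we find
$$\sigma(\Om)\le\frac{nV(\Om)}{W(\Om)}\le\frac{nV(\Om)}{R^2P(\Om)}=\frac{R^{n-2}}{\rho^{n-1}}\le\frac1\rho.$$
Since $nV(\Om)/R^2=n\omega_n^{2/n}V(\Om)^{(n-2)/n}$, this chain contains both inequalities in \eqref{weinstock}. Equality in either forces $W(\Om)=R^2P(\Om)$, so $\Om$ is a ball. For a ball, all terms of the chain coincide.
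\end{proof}

\begin{theorem}\label{thm:went}
Let $\Om$ be as in Theorem \ref{main} and let $\beta\ge0$. Then $\mu(\Om,\beta)\le\mu(B_R,\beta)$, with equality if and only if $\Om$ is a ball.
\end{theorem}

\begin{proof}
We translate as before and use the coordinates in \eqref{wentzell}. Almost everywhere on $\partial\Om$ we have $\sum_i|\nabla_\tau x_i|^2=n-1$. Also $P(\Om)\ge P(B_R)=nV(\Om)/R$. Hence
$$\mu(\Om,\beta)\le\frac{nV(\Om)+(n-1)\beta P(\Om)}{W(\Om)}
\le\frac{nV(\Om)+(n-1)\beta P(\Om)}{R^2P(\Om)}\le\frac1R+\frac{(n-1)\beta}{R^2}.$$
Equality again forces $W(\Om)=R^2P(\Om)$, so $\Om$ is a ball. The converse is clear.
\end{proof}

\section{Appendix}

Steps 2 and 3 and the proofs in Section \ref{sec:eig} use convexity only through \eqref{slice}, for a translate of $\Om$, and through the Lipschitz regularity of $\partial\Om$. One can obtain \eqref{slice} under a weaker assumption by taking unions instead of intersections.

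Let $\Om$ be a bounded Lipschitz domain such that
\begin{equation}\label{outward}
P(\Om)\le P(\Om\cup B)\qquad\text{for every open ball }B.
\end{equation}
This condition is invariant under translations. The boundary of $\Om\cup B_r$ is contained in $(\partial\Om\setminus B_r)\cup(\partial B_r\setminus\Om)$, and therefore
$$\h(\partial\Om\cap B_r)+\h(\Om\cap\partial B_r)\le P(\Om)+P(B_r)-P(\Om\cup B_r).$$
Now $P(\Om\cup B_r)$ is at least $P(B_r)$ by Lemma \ref{mono}, and at least $P(\Om)$ by \eqref{outward}. This gives \eqref{slice}. Consequently \emph{Theorems \ref{main}, \ref{thm:stek} and \ref{thm:went}, with their equality cases, hold for every bounded Lipschitz domain satisfying \eqref{outward}.}

A domain is outward-minimizing if no bounded set containing it has smaller De Giorgi perimeter. The De Giorgi perimeter of an open set $A$ is at most $\h(\partial A)$, with equality if $A$ is bounded and Lipschitz. Hence outward-minimizing Lipschitz domains satisfy \eqref{outward}. In particular we recover the Euclidean Weinstock inequality of \cite[Theorem 1.1]{GWZ}, which is stated there for smooth boundaries.

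\end{document}
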